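# A Stone–Weierstrass proof of the Gelfand–Kirillov bound for $p$-adic Banach representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dospinescu, Paškūnas and Schraen proved that an admissible Banach representation of a $p$-adic reductive group with an infinitesimal character has Gelfand–Kirillov dimension strictly less than twice the dimension of the flag variety. Their proof rests on affinoid Beilinson–Bernstein localisation and on the faithfulness of affinoid Verma modules over Iwasawa algebras. We give a short proof of the full theorem, for all primes and all $p$-adic ground fields, which uses neither. The main point is that highest weight functions for a *generic* Borel subgroup separate points, so the Stone–Weierstrass theorem applies to them.

## 1. Introduction

Let $K\subset L$ be finite extensions of $\mathbb Q_p$. Let $G$ be a connected reductive group over $K$ with Lie algebra $\mathfrak g$, and let $d_G$ be the dimension of the flag variety of $G_{\overline K}$. Put $U=U(\mathfrak g\otimes_KL)$ and let $\mathcal Z$ be its centre. A $U$-module is *$\mathcal Z$-finite* if it is killed by an ideal of finite codimension in $\mathcal Z$. Throughout, "analytic" means locally $K$-analytic.

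For a compact open subgroup $H\subset G(K)$, let $\Lambda(H)\subset D(H)$ be the algebras of $L$-valued measures and of analytic distributions on $H$. The Gelfand–Kirillov dimension of an admissible analytic representation $V$ of $H$ is
$$d(V)=\dim G-\inf\{i:\operatorname{Ext}^i_{D(H)}(V^*,D(H))\neq0\}.$$
We write $\Pi^{\rm an}$ for the analytic vectors of an $L$-Banach representation $\Pi$.

**Theorem A** ([DPS, Theorem 6.1]).

(a) *If $V$ is a $\mathcal Z$-finite admissible analytic representation of $H$, then $d(V)\le 2d_G$.*

(b) *Suppose that $G$ is not a torus. If $\Pi$ is an admissible Banach representation of $H$ and $\Pi^{\rm an}$ is $\mathcal Z$-finite, then $d(\Pi^{\rm an})<2d_G$.*

For $K=\mathbb Q_p$, the number $d(\Pi^{\rm an})$ is the Gelfand–Kirillov dimension of $\Pi$ itself, so (b) contains [DPS, Theorem 1.5]. The exclusion of tori is implicit in [DPS]; the trivial representation shows that it is necessary. The hypothesis of [DPS] concerns all locally $\mathbb Q_p$-analytic vectors and the centre of $U(\mathfrak g\otimes_{\mathbb Q_p}L)$. It implies ours, because $\mathfrak g\otimes_KL$ is a direct factor of $\mathfrak g\otimes_{\mathbb Q_p}L$.

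### Previous work

Part (a) is due to Schmidt and Strauch [SS] under restrictions on $p$ and $G$, and has an easy proof in [DPS]. The substance of the theorem is (b).

Sorgdrager [So] obtained the sharp bound $[K:\mathbb Q_p]$ for the dimension of $\Pi$ when $p>2$, $\Pi$ has an infinitesimal character, and $G$ is $\mathrm{GL}_2$ or its inner form. His method is a detailed study of the symbols of Casimir operators. Zhao [Zh] showed that this bound is an equality for infinite-dimensional representations of these groups.

For general $G$, the only proof of (b) that I know is the one in [DPS, §§4–6]. After a homological reduction, it has four steps.

1. Certain completed central quotients of $U$ are domains. This uses the affinoid Beilinson–Bernstein theorem on global sections, [AW1, Theorem 6.10] and [Ar, Theorem 5.3.5].
2. Iwasawa algebras embed in these quotients. This uses the main theorem of [AW2], whose proof must be adapted for small $p$.
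3. Both statements concern congruence subgroups of split simply connected groups. They are transferred to $G$ by comparing two towers of Banach algebras.
4. A separate argument reduces reductive groups to semisimple ones.

### What is new

We keep the homological reduction of [DPS] and their idea of embedding an Iwasawa algebra in a domain. The four steps are replaced as follows.

* Step 1 becomes a rescaling of generators and relations (Lemma 3).
* Step 2 becomes a direct application of Kaplansky's Stone–Weierstrass theorem (Proposition 4).
* Step 3 disappears, because we treat one eigenfunction at a time, near the identity.
* Step 4 becomes a twist by a character.

For $\mathrm{SL}_2$, the idea behind the second replacement is this. Take $\xi$ transcendental over $L$. For polynomials $Q$, the functions
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto (c\xi+d)^{\kappa}\,Q\!\left(\frac{a\xi+b}{c\xi+d}\right)$$
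all have the same Casimir eigenvalue, and are given by power series on one fixed ball around $1$. The argument of $Q$ is injective on a small subgroup. So these functions are dense in the continuous functions on that subgroup, and no nonzero measure kills them all.

Sections 3–6 prove Theorem A without using any result of [DPS]. Section 7 recalls how it yields the finite length theorem for the $p$-adic Jacquet–Langlands correspondence [DPS, Theorem 1.2]. That application has a second, independent input: Scholze's functor preserves infinitesimal characters. We quote that input and do not claim to simplify its proof.

## 2. Standard facts

A finite extension of $L$ affects neither the hypotheses nor the dimensions, so we assume that $G_L$ is split. Let $X$ be its flag variety and $r=\dim G-2d_G$ its rank. Let $\mathcal O$ be the ring of integers of $L$, with uniformiser $\varpi$. We use the following facts.

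**(F1) Harish-Chandra, Chevalley, Kostant** ([Ko], [HTT, Chapters 9–11]). The algebra $\mathcal Z$ is a polynomial ring $L[z_1,\dots,z_r]$, and $U$ is free over it. If $\mathfrak m$ is the kernel of a character $\chi:\mathcal Z\to L$, then for the PBW filtration
$$\operatorname{gr}(U/\mathfrak mU)\cong\Gamma(T^*X,\mathcal O_{T^*X})$$
as graded algebras. Over an algebraically closed extension of $L$, every character of the centre is that of a Verma module.

**(F2) Distributions** ([ST1, §§2–3], [ST2, §§3, 5]). The space $C^{\rm an}(H,L)$ is reflexive. Its dual $D(H)$ is a Fréchet–Stein algebra, so finitely generated left ideals are closed. The Dirac distributions span a dense subspace. We have $U\subset D(H)$, with $\mathcal Z$ central. If $u\cdot f$ denotes the action of $U$ by left invariant differential operators, then $(\mu u)(f)=\mu(u\cdot f)$.

If $B$ is an $L$-Banach algebra, an analytic homomorphism $\rho:H\to B^\times$ extends to a continuous algebra homomorphism $\rho:D(H)\to B$ with $\ell(\rho(\mu))=\mu(\ell\circ\rho)$ for all $\ell\in B^*$. On $\mathfrak g$ this is the derivative of $\rho$, and on measures it is integration.

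**(F3) Lazard's description of $D(H)$** (see [Ar, Theorems 6.5.3 and 6.5.11]). After replacing $H$ by an open subgroup, there is a Fréchet–Stein presentation $D(H)=\varprojlim D_i$ in which $D_i$ is finite free over $\widehat{U(\mathfrak l_i)}[1/p]$. Here $\mathfrak l_i$ is an $\mathcal O$-Lie lattice in $\mathfrak g\otimes_KL$. The $p$-adic completion $\widehat{U(\mathfrak l_i)}$ is flat over the noetherian ring $U(\mathfrak l_i)$ [Be, 3.2.3].

**(F4) Banach representations** ([ST2, Theorems 5.2 and 7.1], [Sc, Proposition 3.4]). The ring $\Lambda(H)$ is left and right noetherian. If $\Pi$ is admissible, then for every open subgroup $H'\subset H$ the $\Lambda(H')$-module $\Pi^*$ is finitely generated, and
$$(\Pi^{\rm an})^*=D(H')\otimes_{\Lambda(H')}\Pi^*.$$
If $K=\mathbb Q_p$, then $D(H)$ is faithfully flat over $\Lambda(H)$. This is why $\Pi$ and $\Pi^{\rm an}$ then have the same dimension.

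**(F5) Stone–Weierstrass** ([Ka]). Let $S$ be a compact Hausdorff space and $C$ a field with a non-archimedean absolute value. A $C$-algebra of continuous functions $S\to C$ that contains the constants and separates points is uniformly dense in the algebra of all continuous functions.

## 3. The homological reduction

This section follows [DPS, §6]. Write $D=D(H)$.

**Lemma 1.** *$D$ is flat over $\mathcal Z$.*

*Proof.* Since $D$ is free over the distribution algebra of any open subgroup, we may assume that $H$ is as in (F3). Then each $D_i$ is flat over $U$, hence over $\mathcal Z$. Let $I\subset\mathcal Z$ be an ideal. The kernel of $D\otimes_{\mathcal Z}I\to D$ is coadmissible, as both modules are finitely presented. It vanishes after each flat base change $D\to D_i$, so it is zero. ∎

Let $N$ be a $\mathcal Z$-finite $D$-module. Choose nonconstant polynomials $P_i$ such that $x_i=P_i(z_i)$ kills $N$, and enlarge $L$ so that they split. The sequence $x_1,\dots,x_r$ is regular in $\mathcal Z$. Put $D^{(i)}=D/(x_1,\dots,x_i)D$. Lemma 1 gives exact sequences
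$$0\to D^{(i-1)}\xrightarrow{\,x_i\,}D^{(i-1)}\to D^{(i)}\to0\qquad(1\le i\le r).$$

The central element $x_i$ acts by zero on $\operatorname{Ext}^\bullet_D(N,-)$. Hence $\operatorname{Hom}_D(N,D^{(i)})=0$ for $i<r$, and the connecting maps
$$\operatorname{Ext}^k_D(N,D^{(i)})\to\operatorname{Ext}^{k+1}_D(N,D^{(i-1)})$$
are surjective. Thus $\operatorname{Ext}^i_D(N,D)$ is a quotient of $\operatorname{Hom}_D(N,D^{(i)})$ for $i\le r$, and it vanishes for $i<r$. Taking $N=V^*$ proves Theorem A(a).

By Lemma 1 again, $D^{(r)}$ has a finite filtration with quotients $D/\mathfrak mD$, where each $\mathfrak m$ is the kernel of a character $\mathcal Z\to L$. So Theorem A(b) follows from the next statement.

**Proposition 2.** *Let $G$ and $\Pi$ be as in Theorem A(b), and let $\mathfrak m$ be the kernel of a character $\chi:\mathcal Z\to L$. Then*
$$\operatorname{Hom}_D\big((\Pi^{\rm an})^*,\,D/\mathfrak mD\big)=0.$$

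From now on we fix $\chi$ and $\mathfrak m$, and put $A=U/\mathfrak mU$.

## 4. Completions of $A$ without zero divisors

The rescaling below is in the spirit of the deformations of [AW1]; compare [DPS, Remark 4.2] for very good $p$. Rescaling all the generators of a well-chosen ring, instead of a Lie lattice, avoids any condition on $p$.

**Lemma 3.** *Every $L$-algebra homomorphism $\alpha$ from $A$ to an $L$-Banach algebra $\mathcal E$ factors as*
$$A\xrightarrow{\ \iota\ }B\xrightarrow{\ \beta\ }\mathcal E,$$
*where $B$ is an $L$-Banach algebra and a domain, $\iota$ has dense image, and $\beta$ is continuous.*

*Proof.* Let $\mathcal X$ be the flag scheme of the split reductive $\mathcal O$-model of $G_L$. Consider the graded ring $R=\Gamma(T^*\mathcal X,\mathcal O_{T^*\mathcal X})$. It has three properties.

* Its graded pieces are finite free over $\mathcal O$, with $R_0=\mathcal O$, and $R[1/p]=\operatorname{gr}A$ by (F1).
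* It is a finitely generated $\mathcal O$-algebra. Indeed, the tangent bundle of $\mathcal X$ is globally generated, so $T^*\mathcal X$ is closed in $\mathcal X\times\mathbb A^{\dim G}$ and hence proper over $\mathbb A^{\dim G}$.
* The ring $R/\varpi R$ is a domain, since it embeds in the ring of functions on the special fibre of $T^*\mathcal X$, which is integral.

Write $R=\mathcal F/(q_1,\dots,q_b)$. Here $\mathcal F$ is the free associative $\mathcal O$-algebra on variables $t_1,\dots,t_a$ of positive degrees $d_1,\dots,d_a$, and the $q_j$ are homogeneous relations, including the commutators.

Lift the image of $t_i$ in $\operatorname{gr}A$ to an element $u_i\in A$ of filtration degree $d_i$. Then $q_j(u)$ is an $L$-linear combination of words in the $u_i$ of degree less than $\deg q_j$. Replacing each $u_i$ by $p^{md_i}u_i$ multiplies every coefficient in these combinations by a positive power of $p^m$. Taking $m$ large, we may therefore assume that $\|\alpha(u_i)\|\le1$ for all $i$, and that
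$$q_j(u)\ \text{ is a $\varpi\mathcal O$-linear combination of words in the $u_i$ of degree }<\deg q_j. \tag{1}$$

Let $A^\circ\subset A$ be the $\mathcal O$-algebra generated by the $u_i$. Choose a set $W$ of homogeneous elements of $\mathcal F$ mapping to an $\mathcal O$-basis of $R$. The elements $w(u)$, for $w\in W$, form an $L$-basis of $A$, because their symbols form a basis of $\operatorname{gr}A$.

They also span $A^\circ$ over $\mathcal O$. Indeed, by (1), a word of degree $k$ in the $u_i$ is an $\mathcal O$-linear combination of the $w(u)$ and of words of degree less than $k$, and we induct on $k$. So the $w(u)$ form an $\mathcal O$-basis of $A^\circ$.

By (1), the assignment $t_i\mapsto u_i$ defines a ring homomorphism $R/\varpi R\to A^\circ/\varpi A^\circ$. It sends a basis to a basis, so it is an isomorphism. The completion $\widehat{A^\circ}$ is thus $\varpi$-torsion-free and $\varpi$-adically separated, and its reduction modulo $\varpi$ is a domain. Hence $B=\widehat{A^\circ}[1/p]$ is a domain. Finally, $\alpha$ is bounded on $A^\circ$, so it extends continuously to $B$. ∎

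## 5. The Stone–Weierstrass argument

Let $G'$ be the derived group of $G$. Fix a decreasing neighbourhood basis of $1$ in $H$ consisting of compact open subgroups
$$H_n=S_n\times Z_n,$$
where $Z_n$ is central in $G$, and $S_n$ is open in $G'(K)$ and meets the centre of $G$ trivially. This is possible because $\mathfrak g$ is the direct sum of $\operatorname{Lie}G'$ and its own centre, and $G'$ has finite centre.

**Proposition 4.** *Let $f\in C^{\rm an}(H,L)$ satisfy $\mathfrak m\cdot f=0$. Then there are an index $n$, a domain $B$, and an $L$-algebra homomorphism $\rho:D(H_n)\to B$ killing $\mathfrak m$, such that:*

(i) *if $\rho(\mu)=0$, then $\mu(f|_{H_n})=0$;*

(ii) *$\rho$ is injective on $\Lambda(S_n)$;*

(iii) *$\rho=\rho\circ\pi$ for an algebra homomorphism $\pi:D(H_n)\to D(S_n)$ that is the identity on $D(S_n)$ and maps $\Lambda(H_n)$ to $\Lambda(S_n)$.*

*Proof.* **A generic Borel subgroup.** Extend the absolute value of $L$ to an algebraic closure of the function field $L(X)$, and let $C$ be the completion. The generic point of $X$ gives a point $\xi\in X(C)$, whose stabiliser is a Borel subgroup $P\subset G_C$. An element of $G(K)$ that fixes $\xi$ acts trivially on $X$, so it is central. Therefore
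$$S_n\cap P(C)=\{1\}. \tag{2}$$

Write $P=TN^+$, with $T$ a maximal torus and $N^+$ the unipotent radical, and let $N^-$ be the opposite unipotent subgroup. Every $h\in G(C)$ near $1$ factors uniquely as $h=n^-(h)\,t(h)\,n^+(h)$. Let $y=(y_1,\dots,y_{d_G})$ be the coordinates of $n^-(h)$ in the affine space $N^-$. Since $y(h)$ determines the coset $hP$, (2) shows that
$$\text{the functions $y_j$ separate the points of $S_n$ for large $n$.} \tag{3}$$

By (F1), there is a weight $\nu$ of $\operatorname{Lie}T$ such that $\mathcal Z$ acts by $\chi$ on any highest weight vector of weight $\nu$. For $h$ near $1$, put $e(h)=\exp\nu(\log t(h))$. For every polynomial $Q$ over $C$, the function $F=e\,Q(y)$ satisfies
$$F(h\,t\,n^+)=F(h)\exp\nu(\log t)$$
for $h$, $t$ and $n^+$ near $1$. Differentiating shows that $F$ is a highest weight vector of weight $\nu$ for the left invariant vector fields. Hence
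$$\mathfrak m\cdot\big(e\,Q(y)\big)=0. \tag{4}$$

**Construction of $\rho$.** Take a small $\mathcal O_K$-lattice $\mathfrak g_0\subset\mathfrak g$. Let $\mathcal A$ be the Tate algebra over $C$ in the coordinates of $\mathfrak g_0$, viewed as an algebra of functions on $\exp(\mathfrak g_0)\subset H$. After multiplying $\mathfrak g_0$ by a power of $p$, the algebra $\mathcal A$ contains $f$, $e$, the $y_j$, and the coefficients of the left invariant vector fields. Then $U$ acts on $\mathcal A$ by bounded operators.

So $A$ acts by bounded operators on the Banach space
$$E=\{F\in\mathcal A:\mathfrak m\cdot F=0\}.$$
This space contains $f$, and by (4) it contains every $e\,Q(y)$. By Lemma 3, the action factors as $A\xrightarrow{\iota}B\xrightarrow{\beta}\operatorname{End}^{\rm cont}(E)$, with $B$ a Banach domain.

For large $n$, the Campbell–Hausdorff formula shows that
$$\rho(\exp Y)=\sum_{k\ge0}\frac{\iota(Y)^k}{k!}$$
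defines an analytic homomorphism $H_n\to B^\times$. By (F2), it extends to $\rho:D(H_n)\to B$. The extension agrees with $\iota$ on $\mathfrak g$, hence on $U$, so it kills $\mathfrak m$.

For $F\in E$, define a continuous $L$-linear map $\ell_F:B\to C$ by $\ell_F(b)=(\beta(b)F)(1)$. Taylor's formula
$$F(\exp Y)=\sum_{k\ge0}\frac{(Y^k\cdot F)(1)}{k!}$$
holds for all $F\in\mathcal A$ and $Y\in\mathfrak g_0$. So for large $n$, independent of $F$,
$$F(h)=\ell_F(\rho(h))\qquad(F\in E,\ h\in H_n). \tag{5}$$

**Proof of (i).** The map $\ell_f$ is $L$-valued on the dense subspace $\iota(A)$, hence on $B$. By (5) and (F2), $\mu(f|_{H_n})=\ell_f(\rho(\mu))$.

**Proof of (ii).** Suppose that $\lambda\in\Lambda(S_n)$ and $\rho(\lambda)=0$. Integrating (5) gives
$$\int_{S_n}e\,Q(y)\,d\lambda=0\quad\text{for every polynomial }Q.$$
By (3) and (F5), the functions $Q(y)$ are dense in the continuous functions $S_n\to C$. So are the functions $e\,Q(y)$, since $e$ does not vanish. As $\lambda$ is bounded, $\lambda=0$.

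**Proof of (iii).** If $Y$ is central in $\mathfrak g$, then $\iota(Y)=\chi(Y)$ is a scalar. So for large $n$, the restriction of $\rho$ to $Z_n$ is an analytic character $\omega:Z_n\to L^\times$. Define
$$\pi(\mu)(F)=\mu\big(sz\mapsto F(s)\,\omega(z)\big)\qquad(F\in C^{\rm an}(S_n,L)).$$
This map is continuous, takes measures to measures, and sends $\delta_{sz}$ to $\omega(z)\delta_s$. The remaining assertions hold on Dirac distributions, hence everywhere by density. ∎

## 6. Proof of Proposition 2

Put $M=\Pi^*$ and $N=(\Pi^{\rm an})^*$. By (F4), it suffices to show that every $\Lambda(H)$-linear map $\varphi:M\to D/\mathfrak mD$ is zero.

Call $f\in C^{\rm an}(H,L)$ an *eigenfunction* if $\mathfrak m\cdot f=0$. The eigenfunctions form the orthogonal of the closed ideal $\mathfrak mD$. By reflexivity and Hahn–Banach, they separate the points of $D/\mathfrak mD$. They are stable under left translation and under multiplication by locally constant functions.

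**Claim.** *For every eigenfunction $f$ there is an $n$ such that $\langle\varphi(m),f\mathbf 1_{H_n}\rangle=0$ for all $m\in M$.*

Take $n$, $B$, $\rho$ and $\pi$ as in Proposition 4. Restriction of distributions to $H_n$ is $D(H_n)$-linear, so we have a $\Lambda(H_n)$-linear map
$$\psi:M\xrightarrow{\ \varphi\ }D/\mathfrak mD\xrightarrow{\ \rm res\ }D(H_n)/\mathfrak mD(H_n)\xrightarrow{\ \rho\ }B.$$
By (i), it is enough to show that $\psi=0$.

By (iii), $\psi(M)$ is a finitely generated $\Lambda(S_n)$-module. By (ii), $\Lambda(S_n)$ is a subring of the domain $B$, so $\psi(M)$ is torsion-free. A finitely generated torsion-free module over a left and right noetherian domain embeds in a free module: tensor with the skew field of fractions and clear denominators on the right.

If $\psi\ne0$, we therefore obtain a nonzero linear map $\theta:M\to\Lambda(S_n)$ satisfying $\theta(\lambda m)=\pi(\lambda)\theta(m)$ for $\lambda\in\Lambda(H_n)$. It induces a $D(S_n)$-linear map
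$$N=D(H_n)\otimes_{\Lambda(H_n)}M\longrightarrow D(S_n),\qquad \mu\otimes m\longmapsto\pi(\mu)\theta(m),$$
which is again nonzero.

Let $\mathcal Z'\subset\mathcal Z$ be the centre of $U(\operatorname{Lie}G'\otimes_KL)$. It is infinite-dimensional, because $G$ is not a torus. Since $N$ is $\mathcal Z$-finite, some nonzero element of $\mathcal Z'$ kills $N$. But $D(S_n)$ is torsion-free over $\mathcal Z'$, by Lemma 1 applied to $G'$. This contradiction proves the Claim.

Now let $f$ be an eigenfunction and $g\in H$. Apply the Claim to $f_g:h\mapsto f(gh)$. We obtain an index $n(g)$ such that, for all $m\in M$,
$$\langle\varphi(m),f\mathbf 1_{gH_{n(g)}}\rangle=\langle\varphi(g^{-1}m),f_g\mathbf 1_{H_{n(g)}}\rangle=0.$$
Any two of the cosets $gH_{n(g)}$ are nested or disjoint. By compactness, finitely many of them partition $H$. Summing over this partition gives $\langle\varphi(m),f\rangle=0$. As $f$ was arbitrary, $\varphi=0$.

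This proves Proposition 2, and with it Theorem A. ∎

## 7. The application to finite length

For completeness we recall the deduction made in [DPS].

**Corollary 5.** *Let $G$ be $\mathrm{GL}_2$ over $\mathbb Q_p$ or its inner form, and let $\Sigma$ be an admissible Banach representation of a compact open subgroup $H\subset G(\mathbb Q_p)$. Suppose that $\Sigma^{\rm an}$ has an infinitesimal character which is not that of a nonzero finite-dimensional $U$-module. Then $\Sigma$ has finite length.*

*Proof.* We may assume that $H$ is uniform. By Theorem A(b), the noetherian $\Lambda(H)$-module $\Sigma^*$ has dimension at most $1$. We use two standard properties of this dimension. In a descending chain of submodules of a nonzero finitely generated module, all but finitely many successive quotients have smaller dimension than the module [Le, §4]. Modules of dimension $0$ are finite-dimensional over $L$ [AW1, §§3, 10].

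Let $Q$ be a finite-dimensional subquotient of $\Sigma^*$. Finite-dimensional continuous representations are analytic, so by (F4), $Q=D(H)\otimes_{\Lambda(H)}Q$ is a subquotient of $(\Sigma^{\rm an})^*$. The hypothesis forces $Q=0$. Hence $\Sigma^*$ is artinian, and so has finite length. ∎

Now let $p>2$, and let $\Pi$ be an absolutely irreducible, non-ordinary, admissible unitary Banach representation of $\mathrm{GL}_2(\mathbb Q_p)$. Let $a,b$ be the Hodge–Tate–Sen weights of the associated Galois representation. Then $\Pi^{\rm an}$ has an infinitesimal character, with Casimir eigenvalue $\frac12((a-b)^2-1)$ [Do, Theorem 1.2]. On an irreducible module of dimension $k$, the eigenvalue is $\frac12(k^2-1)$.

The representation $\mathrm{JL}(\Pi)$ of the quaternion units is admissible [Sz]. It has the same infinitesimal character as $\Pi$: this is [DPS, Theorem 1.1], and Dospinescu and Rodríguez Camargo [DR] have given a local proof.

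So if $a-b$ is not a nonzero integer, Corollary 5 shows that $\mathrm{JL}(\Pi)$ has finite length on every compact open subgroup. This is [DPS, Theorem 1.2]. Ding [Di] has since proved finite length under the full group of units with no condition on the weights.
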